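\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Ho}{\mathcal H}
\newcommand{\tg}{\mathbf t}
\newcommand{\nr}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Neumann problem in Lipschitz domains]{The Neumann problem for fully nonlinear parabolic equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
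We determine which convex uniformly parabolic equations $F(D^2u)-u_t=0$ have up to the boundary H\"older estimates for the Neumann problem in Lipschitz domains. Unless $F$ is a function of a single linear operator, the estimates hold if and only if the Lipschitz constant is less than one. In dimension $n\geq3$ they hold in all Lipschitz domains if and only if $F$ is a function of the Laplacian. For every anisotropic linear operator with constant coefficients in $\R^3$, we construct a Lipschitz domain, smooth along the Neumann boundary except at one point, in which a mixed problem with linear data has no continuous solution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the continuity up to the boundary of viscosity solutions of the Neumann problem
\begin{align}\label{main}
\begin{cases}
F(D^2u)-u_t=0, &\quad\text{in } Q_1^+\\
\nu\cdot Du=0, &\quad\text{on } Q_1^*
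\end{cases}
\end{align}
when the boundary is the graph of a function with Lipschitz constant $L$. Here $F$ is uniformly elliptic, $\nu$ is the inner normal, and $Q_1^+$, $Q_1^*$ are the parts of the unit cylinder that lie above and on the graph (see subsection \ref{notations}). We ask whether the H\"older estimate of Krylov and Safonov \cite{KS}, on which the rest of the regularity theory is built, holds with constants that depend on the boundary only through $L$.

For elliptic equations with Neumann or oblique conditions on flat or regular boundaries, H\"older and higher estimates are proved in \cite{LT}, \cite{MS} and \cite{LZ}. For $W^{2,p}$ estimates in domains with small Lipschitz constant see \cite{DL}. The theory of a discontinuous oblique field $\beta=(\beta',\beta_n)$ on a Lipschitz graph is developed by Lieberman in \cite{L87}, \cite{L01} and \cite{L13}. It requires $\beta$ to point into a fixed interior cone: $|\beta'|\leq\mu\beta_n$ with $\mu L<1$. For the Neumann condition $\mu=L$, so the requirement is $L<1$. For the Laplacian no restriction is needed, because the problem is variational and the De Giorgi--Nash--Moser theory applies (see also \cite{BH}).

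The parabolic picture is similar. The linear theory, with the same cone condition, can be found in \cite{L96}, and existence and comparison for viscosity solutions in \cite{Ba} and \cite{IS}. On a flat boundary, Chatzigeorgiou and Milakis \cite{CM} proved $H^\alpha$, $H^{1+\alpha}$ and, for convex $F$, $H^{2+\alpha}$ estimates. Sharp moduli of continuity in that setting are given in \cite{BOR}. To our knowledge it has not been decided, for elliptic or for parabolic equations, whether the restriction $L<1$ in the Neumann problem is a defect of the barrier method.

We show that it is not, and we answer the question for the whole class of convex (or concave) operators. The result is the following (Corollary \ref{classification}).
\begin{enumerate}
\item[(a)] \textit{Suppose that $F$ is not of the form $F(M)=f(\tr(AM))$. Then the H\"older estimate holds if and only if $L<1$.} This applies to Pucci's operators with any ellipticity ratio larger than one, and to the maximum of any two non-proportional linear operators.
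\item[(b)] \textit{Suppose that $F(M)=f(\tr(AM))$. Then the H\"older estimate holds for every $L$ if and only if $n=2$ or $A$ is a multiple of the identity.}
\end{enumerate}
Whenever the estimate fails, there is no uniform modulus of continuity at all. The failure is not only a parabolic effect. The threshold $L=1$ is also sharp for linear elliptic equations with coefficients arbitrarily close to the identity (Corollary \ref{stationary}). Moreover, for an equation as simple as $u_{11}+u_{22}+2u_{33}=0$, there is a single Lipschitz domain in which the Neumann problem has a bounded discontinuous solution, and in which linear Dirichlet data on the rest of the boundary admit no continuous solution (Theorem \ref{discontinuous}). We do not find the critical value of $L$ in case (b) when it is finite.

The idea is that a fine corrugation of the boundary changes the effective direction of reflection. This effect is known from the homogenization of oscillating boundaries, see \cite{Ar} and \cite{BDLS}. We show that it can be pushed until boundary values travel along the boundary at arbitrarily large speed. For nonlinear operators we superimpose many small corrugations, in the manner of Nash \cite{Na}. Each one turns the effective direction by an amount of first order in its amplitude. The superposition of scales is also reminiscent of the singular elliptic measures of \cite{MM} and \cite{CFK}. For linear operators the turning is only of second order, but in three dimensions we can amplify it by corrugating one wall of a narrow wedge with a rising edge. This step is suggested by the behaviour of obliquely reflected Brownian motion at a corner \cite{VW}. In both cases we construct classical subsolutions directly, and no homogenization theorem is used.

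The paper is organized as follows. Section \ref{prelims} fixes the notation and reduces the failure of the estimates to the existence of certain barriers. Section \ref{positive} contains the positive results. Section \ref{nonlinear} treats nonlinear operators, and Section \ref{linear} treats constant coefficients and concludes the classification. The periodic profiles used in the corrugations are constructed in the appendix.

\section{Preliminaries}\label{prelims}

\subsection{Notations-Definitions}\label{notations}
Let $n\geq2$. Points of $\R^n$ are written $X=(x,y)$ with $x\in\R^{n-1}$. We denote by $\D_L$ the class of domains which, in some orthonormal coordinates, have the form
$$\Omega=\{y>\varphi(x)\},\qquad \varphi\in C^\infty(\R^{n-1}),\quad \varphi(0)=0,\quad |D\varphi|\leq L,$$
and we put $\nu=(-D\varphi,1)$. The smoothness of $\varphi$ is only qualitative. It gives the boundary condition an unambiguous meaning. We set
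$$Q_r^+=(\Omega\cap B_r)\times(-r^2,0],\qquad Q_r^*=(\partial\Omega\cap B_r)\times(-r^2,0].$$
The space $H^\alpha$ consists of the functions that are $\alpha$-H\"older continuous for the parabolic distance $\max\{|X-X'|,|t-t'|^{1/2}\}$. For a compact set $\T\subset\overline\Omega$, we write $\partial'\T$ for its boundary relative to $\overline\Omega$.

The operator $F$ is defined on symmetric matrices and always satisfies
$$F(0)=0,\qquad \mathcal M^-(M-M')\leq F(M)-F(M')\leq\mathcal M^+(M-M'),$$
where $\mathcal M^\pm$ are Pucci's operators with constants $0<\lambda\leq\Lambda$. A constant is universal if it depends only on $n,\lambda,\Lambda$ and $L$.

\begin{defn}\label{visc}
A continuous function $u$ is a viscosity solution of \eqref{main} if the following holds whenever a smooth $\phi$ touches $u$ from below (above) at a point $P$, in the intersection of $\overline\Omega\times\R$ with a backward cylinder with top center $P$. If $P\in Q_1^+$ then $F(D^2\phi)-\phi_t\leq0$ $(\geq0)$ at $P$. If $P\in Q_1^*$ then $\nu\cdot D\phi\leq0$ $(\geq0)$ at $P$.
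\end{defn}

\begin{defn}
We say that $F$ has H\"older estimates in $\D_L$ if there are $C,\alpha>0$ such that
\begin{equation}\label{holder}
\|u\|_{H^\alpha(\overline Q{}_{1/2}^+)}\leq C\|u\|_{L^\infty(Q_1^+)}
\end{equation}
for every $\Omega\in\D_L$ and every bounded solution of \eqref{main}. We say that $F$ has no modulus of continuity in $\D_L$ if for every $r\in(0,1)$ there are $\Omega\in\D_L$ and a solution of \eqref{main} with $|u|\leq7$ and $\osc_{Q_r^+}u\geq1$.
\end{defn}

\subsection{Comparison and solvability}
We compare solutions with smooth strict subsolutions.

\begin{lemma}\label{comparison}
Let $\T\subset\overline\Omega$ be compact and $u,v\in C(\T\times[t_0,t_1])$. Assume that in $(\T\setminus\partial'\T)\times(t_0,t_1]$ the function $u$ solves the equation and the boundary condition in \eqref{main}, while $v$ is smooth with $F(D^2v)-v_t>0$, and $\nu\cdot Dv>0$ on $\partial\Omega$. If $v\leq u$ on $\partial'\T\times[t_0,t_1]$ and at $t=t_0$, then $v\leq u$. The corresponding statement holds for the stationary equation $\tr(A(X)D^2u)=0$.
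\end{lemma}

\begin{proof}
At a positive maximum of $v-u$, a vertical translate of $v$ would touch $u$ from below. This contradicts Definition \ref{visc}.
\end{proof}

We also use two standard existence results.
\begin{enumerate}
\item[(E1)] (\cite{Ba}, \cite{IS}.) Let $D$ be a bounded smooth domain and $u_0\in C(\overline D)$. The Neumann problem for $F(D^2u)-u_t=0$ in $D$ with initial value $u_0$ has a viscosity solution in $C(\overline D\times[0,1])$, and the comparison principle holds.
\item[(E2)] (\cite{L86}.) Let $\varphi$ be smooth with $\varphi\to+\infty$ at infinity, let $y_1$ be a regular value of $\varphi$, and let $D=\{\varphi(x)<y<y_1\}$. Let $A(X)$ be smooth and uniformly elliptic and let $g$ be continuous. There is a unique $u\in C(\overline D)$, smooth in $\overline D\cap\{y<y_1\}$, with $\tr(AD^2u)=0$ in $D$, $\nu\cdot Du=0$ on the graph and $u=g$ on the top $\overline D\cap\{y=y_1\}$. It satisfies $|u|\leq\max|g|$.
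\end{enumerate}
In the references for (E1) the boundary condition is understood in the relaxed sense. For uniformly parabolic equations this is equivalent to Definition \ref{visc}. To see it, add $\pm(\gamma d-d^2/\gamma)$ to the test function, where $d$ is the distance to the boundary and $\gamma$ is small, as at the end of the appendix of \cite{CM}.

\subsection{A useful class of barriers}
The following barriers are close to the height $y$ along the boundary, yet they are subsolutions with an arbitrarily large margin.

\begin{defn}
A $K$-barrier for $F$ in $\Omega\in\D_L$ is a smooth function $w$ on a compact set $\T$, with $0\in\T\subset\overline\Omega\cap\{|y|\leq3\}$, such that
\begin{enumerate}
\item[(B1)] $F(D^2w)>K$ in $\T$ and $\nu\cdot Dw>0$ on $\T\cap\partial\Omega$;
\item[(B2)] $w\leq y+1$ in $\T$ and $w(0)\geq-1$;
\item[(B3)] $w\leq-2$ on $\partial'\T\cap\{y<3\}$.
\end{enumerate}
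\end{defn}

\begin{prop}\label{reduction}
If for every $K$ there is a $K$-barrier for $F$ in some $\Omega\in\D_L$, then $F$ has no modulus of continuity in $\D_L$.
\end{prop}

\begin{proof}
Let $D$ be a bounded smooth domain that coincides with $\Omega$ in a neighborhood of $\T\cup\overline B_1$ and whose inner normal has a nonnegative $y$-component wherever $y\leq3$. It is obtained by rounding the edges of $\Omega\cap\{|x|<R,\ y<(L+1)R\}$ for large $R$. Fix a smooth nondecreasing $g$ with $g=0$ on $(-\infty,1]$ and $g=7$ on $[2,\infty)$. Let $u$ be given by (E1) with $u_0=g(y)$. Then $0\leq u\leq7$. Since $g(y)-C_0t$ is a subsolution for $C_0=\Lambda\max|g''|$, we also have $u\geq g(y)-C_0t$.

Let $\tau=5/K$, with $K$ so large that $\tau<1$ and $C_0\tau\leq1$. We compare $u$ with $v=w-3+Kt$ in $\T\times[0,\tau]$. At $t=0$ we have $v\leq y-2\leq g(y)$. On $\partial'\T\cap\{y<3\}$ we have $v\leq0\leq u$. On $\{y=3\}$ we have $v\leq6\leq u$. By Lemma \ref{comparison},
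$$u(0,\tau)\geq w(0)+2\geq1.$$
On the other hand, $u(\cdot,0)=0$ in $\overline\Omega\cap B_1$, so we may extend $u$ there by zero to negative times. Then $u(X,t+\tau)$ solves \eqref{main}, and its oscillation in $Q_r^+$ is at least $1$ as soon as $r^2>5/K$.
\end{proof}

A solution in fewer space variables remains a solution when it is extended as a constant in the others. It is therefore enough to construct the barriers for the restriction of $F$ to the symmetric matrices of one subspace of $\R^n$.

\section{H\"older Estimates}\label{positive}

In this section $F$ need not be convex. Case (i) of the next theorem is Lieberman's result, and cases (ii) and (iii) follow from classical tools. We give a common proof.

\begin{thm}\label{positivethm} (Up to the boundary $H^\alpha$-regularity).
Assume one of the following:
\begin{enumerate}
\item[(i)] $L<1$;
\item[(ii)] $F(M)=0$ whenever $\tr M=0$;
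\item[(iii)] $n=2$ and, for some matrix $\lambda I\leq A\leq\Lambda I$, $F(M)=0$ whenever $\tr(AM)=0$.
\end{enumerate}
Then $F$ has H\"older estimates in $\D_L$, with universal constants.
\end{thm}

The theorem rests on a stationary barrier.

\begin{lemma}\label{goodbarrier}
Under the assumptions of Theorem \ref{positivethm}, there are universal constants $0<c<1<R$ with the following property. For each $\Omega\in\D_L$ there are a compact set $\T$, with $\overline\Omega\cap B_c\subset\T\subset\overline\Omega\cap B_R$, and $b\in C(\T)$ such that:
\begin{enumerate}
\item[$\bullet$] $b\leq1$ in $\T$ and $b\geq c$ in $\overline\Omega\cap B_c$;
\item[$\bullet$] at each point of $\partial'\T$, either $b\leq0$ or the distance to $\partial\Omega$ is at least $c$;
\item[$\bullet$] in $\T\setminus\partial'\T$, $b$ is smooth, $F(\sigma D^2b)\geq0$ for all $\sigma>0$, and $\nu\cdot Db\geq0$ on $\partial\Omega$.
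\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\T=\{|x|\leq3/(1-L),\ \varphi\leq y\leq\varphi+1\}$ and
$$b=e^{-3k}(e^{k\rho}-1),\qquad\rho=y+2-\sqrt{1+|x|^2},\qquad k=n\Lambda/\lambda .$$
We have $\rho(0)=1$, $\rho\leq3-(1-L)|x|$ in $\T$, and $\nu\cdot D\rho\geq1-L$. Also $\mathcal M^-(kD\rho\otimes D\rho+D^2\rho)\geq\lambda k-n\Lambda=0$.

(ii) Let $B$ be the unit ball centered at $(L+3)e_n$ and
$$\T=\{X\in\overline\Omega:|x|^2+(y-\varphi(x))^2\leq(4L+10)^2\}\setminus B.$$
Let $b$ be the variational solution of $\Delta b=0$ with $b=1$ on $\partial B$, $b=0$ on the rest of $\partial'\T$, and the Neumann condition on $\partial\Omega$. After the change of variables $(x,y-\varphi(x))$ and an even reflection, $b$ solves a Dirichlet problem for a divergence form equation with universal ellipticity. By the De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT}, $b$ is continuous on $\T$ and $b\geq1/2$ in a universal neighborhood of $\partial B$. Harnack's inequality then gives $b\geq c$ near the origin. Smoothness up to $\partial\Omega$ follows from Schauder theory.

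(iii) In the variables $A^{-1/2}X$ the operator $\tr(AD^2\cdot)$ is the Laplacian. The direction of differentiation on the boundary becomes $A^{-1/2}\nu$ and the inner normal becomes $A^{1/2}\nu$. The cosine of the angle between them is at least $\kappa=\sqrt{\lambda/\Lambda}$. Let $\Phi$ map $A^{-1/2}\Omega$ conformally onto the upper half-plane, with $\Phi(0)=0$, $\Phi(\infty)=\infty$ and $|\Phi(A^{-1/2}e_2)|=1$. Since $A^{-1/2}\Omega$ is a bi-Lipschitz image of a half-plane, $\Phi$ extends to a quasiconformal map of the plane with universal dilatation. Hence $\Phi$ and $\Phi^{-1}$ have universal moduli of continuity on bounded sets. Also, $\Phi$ is smooth up to the boundary with $\Phi'\neq0$ (see \cite[Chapters 3 and 5]{Po} for these facts). As $\Phi$ preserves angles, the image $\beta$ of the direction of differentiation satisfies $\kappa|\beta_1|\leq\beta_2$. On the rectangle $\{|\zeta_1|\leq3/\kappa,\ 0\leq\zeta_2\leq1\}$ put
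$$\tilde b=e^{-3}(e^\rho-1),\qquad\rho=\zeta_2+\kappa\Big(2-\sqrt{1+\zeta_1^2}\Big).$$
Then $\rho(0)=\kappa$, $\rho\leq3-\kappa|\zeta_1|$, $\beta\cdot D\rho\geq0$ and $\Delta\tilde b\geq0$. We take for $\T$ and $b$ the pull-backs of the rectangle and of $\tilde b$. Since $\tr(AD^2b)\geq0$, ellipticity gives $F(\sigma D^2b)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positivethm}]
The assumptions are preserved by dilations and translations of the domain, and by replacing $F$ with $F(\sigma\,\cdot)/\sigma$ for $\sigma\neq0$. By the usual iteration and the interior estimates \cite{Wa}, it is enough to find universal $R_1$ and $\theta>0$ such that every solution in $Q_{R_1}^+$ with $0\leq u\leq1$ satisfies $\osc_{Q_c^+}u\leq1-\theta$.

The function $\psi=|X|^2+3(1+L)Ry$ satisfies $\nu\cdot D\psi>0$ on $\partial\Omega\cap B_R$, and $|\psi|\leq C_1$ in $B_R$. Put $\delta=c/(4C_1+2\lambda)$ and $T=1/(\delta\lambda)$. Replacing $u$ by $1-u$ if necessary, we may assume that $u(e_n,-T-1)\geq1/2$. If $R_1$ is large, a chain of interior Harnack inequalities \cite{KS}, \cite{Wa} gives a universal $c_1>0$ such that
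$$u\geq c_1\quad\text{in }\{X\in\Omega\cap B_R:\dist(X,\partial\Omega)\geq c\}\times[-T,0].$$
Let $v=c_1\big(b+\delta(\psi-C_1+\lambda t)\big)$. Then $F(D^2v)\geq2n\lambda c_1\delta>v_t$ and $\nu\cdot Dv>0$. Moreover $v\leq c_1b$, and $v\leq0$ at $t=-T$. Lemma \ref{comparison} gives $u\geq v$ in $\T\times[-T,0]$. Therefore $u\geq c_1c/2$ in $Q_c^+$.
\end{proof}

\section{Failure of H\"older Estimates for nonlinear operators}\label{nonlinear}

In this section we show that case (i) of Theorem \ref{positivethm} is sharp.

\begin{thm}\label{nonlinearthm} (The threshold $L=1$).
Let $n\geq2$. Assume that there are two non-proportional positive definite matrices $A_0,A_1$ and a constant $C_F$ such that
$$F(M)\geq\max\{\tr(A_0M),\tr(A_1M)\}-C_F\quad\text{for all }M.$$
Then $F$ has no modulus of continuity in $\D_1$.
\end{thm}

The quotient $(A_1e\cdot e)/(A_0e\cdot e)$ is not constant on the unit sphere, so the restrictions of $A_0$ and $A_1$ to some two-dimensional subspace are not proportional. We may therefore assume that $n=2$. We write $\Lo_j=\tr(A_jD^2\cdot)$.

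\begin{prop}\label{planar}
For every $K\geq2$ there are $\Omega\in\D_1$, $s\in(\frac12,1)$ and $r_0\in(0,1/K]$ with $|\varphi(x)-sx|<r_0$, and a smooth function $w$ on $\mathcal S=\overline\Omega\cap\{y-sx\leq r_0\}$, such that
\begin{align*}
&\max\{\Lo_0w,\Lo_1w\}>K\ \text{ and }\ w\leq y+1&&\text{in }\mathcal S,\\
&\nu\cdot Dw>0\ \text{ and }\ w\geq y-1&&\text{on }\partial\Omega,\\
&w\leq y-K&&\text{on }\{y-sx=r_0\}.
\end{align*}
\end{prop}

\subsection{One corrugation}
Let $k\geq4K$ be large, fix $s\in(1-k^{-2},1)$, and put
$$r=y-sx,\qquad W=y-k^2r+\tfrac12k^3r^2 .$$
For large $k$ we have $\Lo_0W>K$. In the half-plane $\{r>0\}$ the function $W$ has all the required properties except the boundary inequality, which it violates badly. However, on $\{r=0\}$ the gradient $DW=(k^2s,1-k^2)$ makes an angle smaller than $\pi/4$ with the $x$-axis. This is the only place where the value $L=1$ matters.

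Let $I=(-\pi/4,\pi/4)$. We call a pair $(\varphi,w)$ \textit{admissible} if $\varphi$ is smooth, $w$ is smooth in a neighborhood of the closure of $\Omega=\{y>\varphi(x)\}$, and:
\begin{enumerate}
\item[$\bullet$] $\Omega$ and $w-W$ are invariant under the translation by $(1,s)$;
\item[$\bullet$] $\max_j\Lo_jw>K$ in $\overline\Omega$, and $\Lo_0w>K$ on $\partial\Omega$;
\item[$\bullet$] at each point of $\partial\Omega$, the vectors $(1,\varphi')$ and $Dw$ are positive multiples of $(\cos\gamma,\sin\gamma)$ and $(\cos\psi,\sin\psi)$ respectively, with $\gamma,\psi\in I$.
\end{enumerate}
The pair $(sx,W)$ is admissible. For an admissible pair, $\nu\cdot Dw$ has the sign of $\psi-\gamma$. We measure the defect by
$$E=G(\gamma)-G(\psi),\qquad G(\gamma)=\int_0^\gamma\frac{d\gamma'}{\varrho(\gamma')},\qquad\varrho(\gamma)=\cos2\gamma .$$
Here $G$ is an increasing diffeomorphism of $I$ onto $\R$, and our aim is to make $E$ negative. Since $|\varrho'|\leq2$, for $\gamma\in I$ and $|z|\leq1/4$ we have, with an absolute constant,
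\begin{equation}\label{G}
\gamma+z\varrho(\gamma)\in I,\qquad G(\gamma+z\varrho(\gamma))=G(\gamma)+z+O(z^2).
\end{equation}

\begin{lemma}\label{step}
There are $c_0,C_0,\eta_0>0$, depending only on $A_0$ and $A_1$, with the following property. Let $(\varphi,w)$ be admissible, $0<\eta<\eta_0$ and $\delta>0$. Then there is an admissible pair $(\tilde\varphi,\tilde w)$ with
$$|\tilde\varphi-\varphi|\leq\delta,\qquad\sup_{\tilde\Omega}|\tilde w-W|\leq\sup_\Omega|w-W|+\delta,$$
and a bijection between $\partial\Omega$ and $\partial\tilde\Omega$ such that, at corresponding points,
\begin{equation}\label{gain}
\tilde E\leq E-c_0\eta\cos(\gamma-\psi)+C_0\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\partial\Omega$ by arc length as $X(\sigma)$, and let $\ell$ be the length of a period. Let $\tg=(\cos\gamma,\sin\gamma)$ and $\nr=(-\sin\gamma,\cos\gamma)$. Near $\partial\Omega$ we use the coordinates $(\sigma,d)\mapsto X(\sigma)+d\,\nr(\sigma)$, so that $D\sigma=\tg+O(d)$ and $Dd=\nr$. The quantities $\gamma$, $\psi$, $\omega=\gamma-\psi$ and
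$$a=\eta\,\varrho(\psi)\,|Dw(X(\sigma))|>0$$
are smooth periodic functions of $\sigma$.

Let $V(S,Y;\gamma)$ be the profile of Lemma \ref{cellnonlinear}. It is $2\pi$-periodic in $S$ and vanishes for $Y\geq Y_1$. The mean $\bar m(\gamma)$ of $V_Y(\cdot,0;\gamma)$ satisfies $\bar m\geq c_0>0$. Let $b(S,\sigma)$ be the periodic function of $S$ with zero mean defined by
\begin{equation}\label{b}
b_S=V_S(S,0;\gamma)\sin\omega+\big(V_Y(S,0;\gamma)-\bar m(\gamma)\big)\cos\omega .
\end{equation}
Both $b$ and $b_S$ are bounded in terms of $V$ alone, and we take $\eta_0$ so small that $\eta_0|b|<1$. For small $\eps$ with $\ell/(2\pi\eps)\in\mathbb N$, put $S=\sigma/\eps$ and $Y=d/\eps$. We define the new boundary and the new function by
$$\partial\tilde\Omega=\{Y=\eta\,\varrho(\gamma)\,b(S,\sigma)\},\qquad\tilde w=w+\eps a\,V(S,Y;\gamma)\quad\text{for }Y\geq-1.$$
They have the required periodicity and are $O(\eps)$-close to the old ones. Below, the terms $O(\eps)$ may depend on $(\varphi,w)$ and $\eta$, while the terms $O(\eta)$ depend only on $V$.

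\smallskip
\noindent\underline{Step 1.} (The inequalities in the interior). In the strip $-1\leq Y\leq Y_1$,
$$\Lo_j(\tilde w-w)=\frac a\eps\Big(\tr\big(A_j(\gamma)D^2V\big)+O(\eps)[V]\Big).$$
Here $A_j(\gamma)$ is the matrix of $A_j$ in the frame $(\tg,\nr)$, and $[V]$ is the sum of the absolute values of $V$ and of its derivatives up to order two. For small $\eps$ we have $\Lo_0w>K$ in the strip. Where $Y\notin(1,2)$, Lemma \ref{cellnonlinear}(a) gives $\Lo_0\tilde w\geq\Lo_0w>K$. This includes $\partial\tilde\Omega$, on which $|Y|<1$. Where $1\leq Y\leq2$, Lemma \ref{cellnonlinear}(b) gives $\max_j\Lo_j\tilde w\geq c/\eps-C>K$ for small $\eps$. Above the strip, $\tilde w=w$.

\smallskip
\noindent\underline{Step 2.} (The angles). The new boundary has the tangent $\tg+\eta\varrho(\gamma)b_S\,\nr+O(\eps)$. Hence
$$\tilde\gamma=\gamma+\eta\varrho(\gamma)\big(b_S+O(\eta)\big)+O(\eps).$$
On $\partial\tilde\Omega$ we have $Y=O(\eta)$. Evaluating the derivatives of $V$ at $Y=0$, we obtain
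$$\frac{D\tilde w}{|Dw(X(\sigma))|}=\cos\omega\,\tg-\sin\omega\,\nr+\eta\varrho(\psi)\big(V_S\,\tg+V_Y\,\nr+O(\eta)\big)+O(\eps).$$
To first order, the change of angle is the component of the perturbation along $\sin\omega\,\tg+\cos\omega\,\nr$. By \eqref{b},
$$\tilde\psi=\psi+\eta\varrho(\psi)\big(b_S+\bar m\cos\omega+O(\eta)\big)+O(\eps).$$
By periodicity, $\varrho(\gamma)$ and $\varrho(\psi)$ have positive minima, so for small $\eps$ the terms $O(\eps)$ are absorbed into the terms $O(\eta)$. Reducing $\eta_0$, we can apply \eqref{G}. It gives $\tilde\gamma,\tilde\psi\in I$. In particular the new boundary is a graph and the new pair is admissible. It also gives
$$G(\tilde\gamma)-G(\gamma)=\eta b_S+O(\eta^2),\qquad G(\tilde\psi)-G(\psi)=\eta b_S+\eta\bar m\cos\omega+O(\eta^2).$$
The oscillating terms cancel upon subtraction. Since $\cos\omega>0$, we obtain \eqref{gain}.
\end{proof}

\subsection{The iteration}
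The gain in \eqref{gain} is of first order in $\eta$ and holds at every boundary point, while the error is of second order.

\begin{proof}[Proof of Proposition \ref{planar}]
Let $E_0\geq1$ be an upper bound for the defect of $(sx,W)$. If $|\gamma-\psi|\to\pi/2$, then $\gamma$ and $\psi$ tend to opposite endpoints of $I$ and $|E|\to\infty$. Hence there is $c_1>0$ such that $\cos(\gamma-\psi)\geq c_1$ whenever $|E|\leq E_0$. Fix $\eta<\eta_0$ with $C_0\eta^2\leq\frac12\min\{c_0c_1\eta,1\}$. If $\max E\leq E_0$, we use \eqref{gain} separately where $E\geq-1$ and where $E<-1$, and get
$$\max\tilde E\leq\max\big\{\max E-\tfrac12c_0c_1\eta,\ -\tfrac12\big\}.$$
After finitely many applications of Lemma \ref{step} the defect is therefore negative, that is, $\nu\cdot Dw>0$ on $\partial\Omega$. The number of steps is bounded independently of the choice of $\delta$ in each step. So the final pair can be taken as close as we wish to $(sx,W)$ in the uniform norm.

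Finally, $W=y$ on $\{r=0\}$, $W\leq y$ for $0\leq r\leq1/k$, and $W=y-k/2\leq y-2K$ on $\{r=1/k\}$. The remaining inequalities follow with $r_0$ close to $1/k$, after an arbitrarily small vertical translation that makes $\varphi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinearthm}]
For $K\geq5$, the function $w$ of Proposition \ref{planar}, restricted to $\T=\mathcal S\cap\{|y|\leq3\}$, is a $(K-C_F)$-barrier for $F$. We conclude by Proposition \ref{reduction}.
\end{proof}

\subsection{The linear elliptic case}
The same barrier shows that the cone condition is sharp for stationary linear equations.

\begin{cor}\label{stationary}
Let $n\geq2$, $\lambda<\Lambda$ and $r\in(0,1)$. There are $\Omega\in\D_1$, a smooth matrix $\lambda I\leq A(X)\leq\Lambda I$ and a smooth function $u$ with $|u|\leq7$ such that
$$\tr(AD^2u)=0\ \text{ in }\Omega\cap B_1,\qquad\nu\cdot Du=0\ \text{ on }\partial\Omega\cap B_1,\qquad\osc_{\Omega\cap B_r}u\geq1.$$
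\end{cor}

\begin{proof}
We may take $n=2$. Fix $\delta<r/20$ and a smooth nondecreasing $g$ with $g(2\delta)=-8$ and $g=1$ on $[3\delta,\infty)$. Apply Proposition \ref{planar} with $A_0=\lambda I$, $A_1=\operatorname{diag}(\Lambda,\lambda)$ and $K$ large, so that in particular $r_0<\delta/2$. Let $m$ be smooth, even and convex, with $m(x)=|x|$ for $|x|\geq\delta$. We use the even graph $\varphi\circ m$, whose Lipschitz constant is at most $1$. By Sard's theorem it has a regular value $y_1\in(2,3)$.

The set $\T=\mathcal S\cap\{2\delta\leq y\leq y_1\}$ lies in $\{x>\delta\}$, where the two graphs agree. A partition of unity gives a smooth convex combination $A(X)$ of $A_0$ and $A_1$, even in $x$, with $\tr(AD^2w)>K$ in $\T$. Let $u$ be given by (E2) with $u=x$ on the top. Then $u$ is odd in $x$ and $|u|\leq7$.

For large $K$, the function $v=w/8+g(y)$ is a strict subsolution in $\T$. It satisfies $v\leq3/2\leq x$ on the top of $\T$, and $v\leq-7$ on the rest of $\partial'\T$. So $u\geq v\geq7/8$ at a boundary point of height $3\delta$ with $x>0$, and $u\leq-7/8$ at its mirror image. Both points are within distance $20\delta$ of $(0,\varphi(m(0)))$, which we take as the origin.
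\end{proof}

\section{Failure of H\"older Estimates for constant coefficients}\label{linear}

Throughout this section, $A$ is a constant positive definite matrix that is not a multiple of the identity, and $\Lo=\tr(AD^2\cdot)$.

\begin{thm}\label{linearthm} (Anisotropic operators).
Let $n\geq3$ and assume that $F(M)\geq\tr(AM)-C_F$ for all $M$. Then there is $L$, depending only on $A$, such that $F$ has no modulus of continuity in $\D_L$.
\end{thm}

\begin{thm}\label{discontinuous} (A discontinuous solution).
Let $n=3$. In suitable orthonormal coordinates, there are $y_1>0$ and a Lipschitz function $\varphi$ on $\R^2$, smooth outside the origin, with $\varphi(0)=0$ and $\varphi(x)\geq|x|/2$, such that the following holds. In $D=\{\varphi(x)<y<y_1\}$, the problem
\begin{align}\label{mixed}
\begin{cases}
\Lo u=0,&\quad\text{in }D\\
\nu\cdot Du=0,&\quad\text{on }\partial D\cap\{0<y<y_1\}\\
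u=x_1/y_1,&\quad\text{on }\partial D\cap\{y=y_1\}
\end{cases}
\end{align}
has a bounded solution $u\in C(\overline D\setminus\{0\})$, smooth in $\overline D\cap\{0<y<y_1\}$, with
$$\limsup_{X\to0}u\geq\tfrac12,\qquad\liminf_{X\to0}u\leq-\tfrac12 .$$
It has no viscosity solution in $C(\overline D)$.
\end{thm}

No condition is imposed at the origin in \eqref{mixed}. So the last assertion does not depend on how the Neumann condition is interpreted there.

Choose orthonormal eigenvectors $f_1,f_2,f_3$ of $A$, with the eigenvalue of $f_1$ larger than that of $f_2$. We work in their span, with coordinates $(x_1,x_2,y)$ along $(f_1+f_2)/\sqrt2$, $(f_1-f_2)/\sqrt2$ and $f_3$. Then
$$a_{12}>0,\qquad a_{13}=a_{23}=0 .$$
In particular $\Lo$ is invariant under $(x,y)\mapsto(-x,y)$. Both theorems follow from one barrier.

\begin{prop}\label{horn}
There are an even Lipschitz function $\varphi$ on $\R^2$, smooth outside the origin, with $\varphi(0)=0$ and $\varphi\geq|x|/2$, a number $y_0>0$, and a smooth function $w$ on
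$$\Ho=\{(x,y):y\geq\varphi(x),\ 0<y\leq y_0,\ y-x_1\leq y^{5/4}\}$$
with the following properties, where $\Omega=\{y>\varphi(x)\}$.
\begin{enumerate}
\item[(a)] $\Lo w\geq y^{-3}$ in $\Ho$, and $\nu\cdot Dw>0$ on $\Ho\cap\partial\Omega$.
\item[(b)] $w\leq y+y^2-\frac12y^{-3}(y-x_1)^2$ in $\Ho$.
\item[(c)] Near the origin, the curve $\Gamma=\partial\Omega\cap\{x_2=0,\ x_1>0\}$ lies in $\Ho$, and $w\geq y-y^2$ on it.
\end{enumerate}
\end{prop}

\subsection{The domain}
Let $\chi(S)$ and $V(S,Y)$ be the $2\pi$-periodic profiles given by Lemma \ref{celllinear} for the upper left $2\times2$ block of $A$. Thus $|\chi|<1$, $V=0$ for $Y\geq Y_1$, where $Y_1>4$, and
\begin{align}
a_{11}V_{SS}+2a_{12}V_{SY}+a_{22}V_{YY}&\geq c_0[V]&&\text{for }Y\geq-1,\label{cell1}\\
V_Y-\chi'(1+V_S)&\geq c_0&&\text{on }Y=\chi(S),\label{cell2}
\end{align}
where $[V]=|V|+|DV|+|D^2V|$. Fix a smooth, even and convex function $m$ with $m(z)=|z|$ for $|z|\geq1$. Let $J\geq2$ be a large number. For $0<x_1\leq1$ put
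$$\eps=x_1^4,\qquad S=-\tfrac13x_1^{-3},\qquad\varphi_1(x)=x_1+J\eps\left[\frac{\chi(S)}2+m\Big(\frac{x_2}\eps-\frac{\chi(S)}2\Big)\right].$$
Note that $dS/dx_1=1/\eps$. We have
\begin{equation}\label{wedge}
\varphi_1\geq x_1+J\max\{x_2,\ \eps\chi-x_2\},\qquad\text{with equality if }|x_2|\geq2\eps .
\end{equation}
So the graph of $\varphi_1$ is a narrow wedge with a rounded, rising edge. One wall is flat and the other is corrugated. Since $m'$ and $m(z)-zm'(z)$ are bounded, $|D\varphi_1|\leq C_*J$. Here and below, $C_*$ denotes constants that depend only on $A$ and on the fixed functions $\chi$, $V$, $m$.

Choose $x_*\in(0,1)$ with $Jx_*^3\leq1/2$. Let $\zeta$ be smooth outside the origin, with $0\leq\zeta\leq1$ and $|D\zeta|\leq C/|x|$. We require that its support in $\R^2\setminus\{0\}$ lie in $\{|x_2|<2x_1,\ x_1<x_*\}$, and that $\zeta=1$ in $\{|x_2|\leq x_1\leq x_*/2\}$. Define
$$\varphi(x)=|x|+\zeta(x)\big(\varphi_1(x)-|x|\big)+\zeta(-x)\big(\varphi_1(-x)-|x|\big).$$
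This function is even, Lipschitz and smooth outside the origin. By \eqref{wedge}, $\varphi\geq|x|/2$ everywhere, and $\varphi\geq\sqrt2\,x_1$ where $|x_2|\geq x_1>0$. For small $y_0$, the points of $\Ho$ satisfy $y/\sqrt2<x_1\leq2y$. Hence $|x_2|<x_1$ there, and $\varphi=\varphi_1$ near $\Ho$. With
$$r=y-x_1,\qquad d=x_2+r/J,\qquad Y=d/\eps,$$
we deduce from \eqref{wedge} that, in $\Ho$,
\begin{equation}\label{geometry}
J|x_2|-J\eps\leq r\leq y^{5/4},\qquad Y\geq\chi(S)>-1,\qquad\eps\text{ is comparable to }y^4 .
\end{equation}

\subsection{The barrier}

\begin{proof}[Proof of Proposition \ref{horn}]
We choose first $J$ large, then a number $\tau>0$ small, and finally $y_0$ small. The constants $C$, and the terms $o(1)$, which tend to zero uniformly as $y_0\to0$, may depend on $J$ and $\tau$. The constants $C_*$ do not.

\smallskip
\noindent\underline{Step 1.} (The main term). Let $B=(a_{11}+a_{33}+1)/a_{22}$ and $b=2B+5$. Put
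$$h(r,x_2)=r^2+\frac bJ\,rx_2-Bx_2^2,\qquad W=y-y^{-3}h,\qquad p=W_{x_1}=y^{-3}\Big(2r+\frac bJx_2\Big).$$
We have $\Lo h=2(a_{11}+a_{33})-2ba_{12}/J-2Ba_{22}\leq-2$. By \eqref{geometry}, $|Dh|\leq Cy^{5/4}$ and $|h|\leq Cy^{5/2}$. Therefore
\begin{equation}\label{LW}
\Lo W\geq y^{-3}(2-o(1)).
\end{equation}
For large $J$, the inequality $|x_2|\leq|r|/J+\eps$ and the bound $r\geq-J\eps$ give
\begin{equation}\label{hp}
h\geq\tfrac12r^2-C\eps^2,\qquad p\geq y^{-3}r^+-o(1).
\end{equation}

\smallskip
\noindent\underline{Step 2.} (The corrector). We define
$$w=W+v,\qquad v=\eps a\,V(S,Y),\qquad a=p+\tau .$$
By \eqref{geometry} and \eqref{hp},
$$\tau/2\leq a\leq Cy^{-7/4},\qquad|Da|\leq Cy^{-3},\qquad|D^2a|\leq Cy^{-4}.$$
In particular $|v|\leq Cy^{9/4}$. Together with \eqref{hp}, this gives (b). On $\Gamma$ we have $|r|\leq C\eps$, and (c) follows.

We have $\eps DS=e_1$ and $\eps DY=\xi$, where $\xi=Dd-Y\eps'e_1$ and $Dd=(-1/J,1,1/J)$. On the support of $v$ we have $|Y|\leq Y_1$, so that $|\xi-e_2|\leq2/J+o(1)$ and $|D\xi|\leq C/y$. Differentiating, we find
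\begin{equation}\label{Dv}
Dv=a(V_S\,e_1+V_Y\,Dd)+o(1),
\end{equation}
because $a|\eps'|+|D(\eps a)|\leq Cy$. Differentiating twice,
$$D^2v=\frac a\eps\Big(V_{SS}\,e_1\otimes e_1+V_{SY}(e_1\otimes\xi+\xi\otimes e_1)+V_{YY}\,\xi\otimes\xi\Big)+\mathcal E,\qquad|\mathcal E|\leq C\Big(\frac ay+\frac1{y^3}\Big)[V].$$
Since $a\geq\tau/2$, the error is $o(1)\,a\eps^{-1}[V]$. By \eqref{cell1},
$$\Lo v\geq\frac a\eps\Big(c_0-\frac{C_*}J-o(1)\Big)[V]\geq0$$
for large $J$. With \eqref{LW}, this proves that $\Lo w\geq y^{-3}$.

\smallskip
\noindent\underline{Step 3.} (The boundary inequality). We split $\Ho\cap\partial\Omega$ into three parts.

\textit{The flat wall, $x_2\geq Y_1\eps$.} Here $r=Jx_2$ and $Y\geq2Y_1$, so $v$ vanishes nearby. The normal is $\nu=(-1,-J,1)$, and
$$\nu\cdot Dh=2h_r-Jh_{x_2}=r\big(4+2b/J^2-b+2B\big)=r\big(2b/J^2-1\big)\leq0$$
for large $J$. Hence $\nu\cdot Dw=1-y^{-3}\nu\cdot Dh+3y^{-4}h\geq1-o(1)$.

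\textit{The corrugated wall, $x_2\leq-2\eps$.} Here $Y=\chi(S)$ and $r=-Jx_2+J\eps\chi>0$. The normal is
$$\nu=\nu_0-J\chi'e_1+O(y^3),\qquad\nu_0=(-1,J,1).$$
As $|Dw|\leq Cy^{-7/4}$, the last term contributes $o(1)$ to $\nu\cdot Dw$. We have
$$\nu_0\cdot Dh=2h_r+Jh_{x_2}\leq(4+b+2B)r+C\eps,$$
so that $\nu_0\cdot DW\geq1-C_*a-o(1)$ by \eqref{hp}. Next, $e_1\cdot DW=a-\tau$. Finally,
$$(\nu_0-J\chi'e_1)\cdot(V_S\,e_1+V_Y\,Dd)=-(1+J\chi')V_S+(J+2/J+\chi')V_Y\geq J(V_Y-\chi'V_S)-C_* .$$
Adding these contributions and using \eqref{Dv} and \eqref{cell2}, we obtain
\begin{align*}
\nu\cdot Dw&\geq1+a\Big(J\big(V_Y-\chi'(1+V_S)\big)-C_*\Big)-C_*J\tau-o(1)\\
&\geq1+a(Jc_0-C_*)-C_*J\tau-o(1).
\end{align*}
This is positive if $J\geq C_*/c_0$, if $\tau$ is small in terms of $J$, and if $y_0$ is small.

\textit{The edge, $|x_2|\leq Y_1\eps$.} Here $|r|\leq C\eps$. Hence $DW=e_3+o(1)$, $a=\tau+o(1)$ and $|Dv|\leq C_*\tau+o(1)$. Since $\nu\cdot e_3=1$ and $|\nu|\leq C_*J$, we get $\nu\cdot Dw\geq1-C_*J\tau-o(1)>0$.
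\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{linearthm}]
Let $L$ be the Lipschitz constant of the function $\varphi$ of Proposition \ref{horn}. For small $\delta>0$, take $P\in\Gamma$ at height $10\delta$ and put
$$\T=\delta^{-1}(\Ho-P)\cap\{|y|\leq3\},\qquad\tilde w(X)=\delta^{-1}w(P+\delta X)-10 .$$
The domain $\delta^{-1}(\Omega-P)$ is the epigraph of a function $\tilde\varphi$ whose only singular point is at height $-10$. Replace $\tilde\varphi$ by $\beta\circ\tilde\varphi$, where $\beta$ is smooth, $0\leq\beta'\leq1$, $\beta(z)=z$ for $z\geq-4$, and $\beta$ is constant for $z\leq-6$. This gives a domain in $\D_L$ and changes nothing near $\T$.

By Proposition \ref{horn}, $\nu\cdot D\tilde w>0$ on the boundary, and
$$F(D^2\tilde w)\geq\delta(13\delta)^{-3}-C_F,\qquad\tilde w\leq y+169\delta,\qquad\tilde w(0)\geq-100\delta .$$
The set $\partial'\T\cap\{y<3\}$ consists of the bottom $\{y=-3\}$ and of the image of $\{y-x_1=y^{5/4}\}$. On the latter, (b) gives $\tilde w\leq4-(13\delta)^{-1/2}/(2\delta)$. So for any $K$, the function $\tilde w$ is a $K$-barrier once $\delta$ is small. We conclude by Proposition \ref{reduction}.
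\end{proof}

\begin{proof}[Proof of Theorem \ref{discontinuous}]
Take $\varphi$ from Proposition \ref{horn}, and a regular value $y_1\leq\min\{y_0,4^{-4}\}$ of $\varphi$. The data on the top satisfy $|x_1/y_1|\leq2$, and $x_1/y_1\geq3/4$ in $\Ho$.

Let $u\in C(\overline D\setminus\{0\})$ be any bounded viscosity solution of \eqref{mixed}, and let $N=\max\{2,\sup|u|\}$. For small $\eta>0$ we compare $u$ with
$$v=N\Big(w-\frac\eta y\Big)+\frac34-2Ny_1\qquad\text{in }\T=\Ho\cap\{\eta/4\leq y\leq y_1\}.$$
We have $\Lo v\geq N(1-2a_{33}\eta)y^{-3}>0$. Also $\nu\cdot Dv>0$, since $-\eta/y$ increases with $y$. By (b), $w\leq2y_1$. Hence $v\leq3/4\leq u$ on $\{y=y_1\}$, and $v\leq-4N+3/4\leq u$ on $\{y=\eta/4\}$. On $\{y-x_1=y^{5/4}\}$, (b) gives $v\leq-\frac12Ny_1^{-1/2}+\frac34\leq u$. By Lemma \ref{comparison}, $u\geq v$ in $\T$. We let $\eta\to0$ and use (c). The same argument applies to $-u(-x,y)$, which also solves \eqref{mixed}. Therefore
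\begin{equation}\label{limits}
\limsup_{X\to0}u\geq\tfrac34-2Ny_1,\qquad\liminf_{X\to0}u\leq-\tfrac34+2Ny_1 .
\end{equation}

Suppose that $u$ is continuous at the origin. Then \eqref{limits} gives $|u(0)|\leq2Ny_1-\frac34<N$. By the maximum principle, $\sup|u|\leq\max\{2,|u(0)|\}$, so $N=2$. But then $|u(0)|\leq4y_1-\frac34<0$, which is absurd. Thus there is no solution in $C(\overline D)$.

It remains to construct a bounded solution. Let $\beta_k$ be smooth with $0\leq\beta_k'\leq1$, constant near $0$, and $\beta_k(z)=z$ for $z\geq1/k$. Let $u_k$ be given by (E2) for the smooth graph $\beta_k\circ\varphi$ and the data $x_1/y_1$. Then $|u_k|\leq2$. If $L$ is the Lipschitz constant of $\varphi$, the functions $x_1\pm L(y_1-y)$ are a supersolution and a subsolution, so $|y_1u_k-x_1|\leq L(y_1-y)$. By the local Schauder estimates \cite[Chapter 6]{GT}, a subsequence converges smoothly on compact subsets of $\overline D\cap\{0<y<y_1\}$. The limit solves \eqref{mixed} and has $N=2$. Now \eqref{limits} completes the proof.
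\end{proof}

We can now collect the results for convex operators.

\begin{cor}\label{classification} (Classification).
Let $n\geq2$ and let $F$ be convex or concave.
\begin{enumerate}
\item[(a)] Suppose that $F$ is not of the form $F(M)=f(\tr(AM))$. Then $F$ has H\"older estimates in $\D_L$ for $L<1$, and no modulus of continuity in $\D_L$ for $L\geq1$.
\item[(b)] Suppose that $F(M)=f(\tr(AM))$. If $n=2$ or $A$ is a multiple of the identity, then $F$ has H\"older estimates in $\D_L$ for every $L$. Otherwise $F$ has no modulus of continuity in $\D_L$ for all large $L$.
\end{enumerate}
\end{cor}

\begin{proof}
Replacing $u$ by $-u$, we may assume that $F$ is convex. Then $F$ is the supremum of its supporting affine functions $\tr(AM)-C_A$, and each of the matrices $A$ satisfies $\lambda I\leq A\leq\Lambda I$. If two of these matrices are not proportional, we are in case (a), and Theorems \ref{positivethm}(i) and \ref{nonlinearthm} apply. If all of them are proportional to one matrix $A$, then $F(M)=f(\tr(AM))$ with $f(0)=0$. In this case Theorem \ref{positivethm}(ii), (iii) and Theorem \ref{linearthm} apply.
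\end{proof}

\appendix

\section{Auxiliary Results}

Here we construct the periodic profiles. All functions are smooth on $\{Y\geq-1\}$ and $2\pi$-periodic in $S$. They may depend smoothly on a parameter $\gamma$ in a compact interval. We write $D^2$ for the Hessian in $(S,Y)$ and $\langle\cdot\rangle$ for the mean in $S$. The symbol $[V]$ is the sum of the absolute values of $V$ and of all its derivatives up to order two, including those in $\gamma$.

For a positive definite $2\times2$ matrix $A$, let
\begin{equation}\label{mu}
\mu=\frac{-\sqrt{\det A}-ia_{12}}{a_{22}} .
\end{equation}
This is the root of $a_{22}\mu^2+2ia_{12}\mu-a_{11}=0$ with negative real part. The functions $e^{j(iS+\mu Y)}$, $j\geq1$, solve $\tr(AD^2U)=0$ and decay as $Y\to\infty$. We first show how to cut off such functions.

\begin{lemma}\label{truncation}
Let $A=A(\gamma)$ be positive definite. Suppose that $U$ and its derivatives decay exponentially as $Y\to\infty$, uniformly in $\gamma$, and that $\tr(AD^2U)=0$ for $Y\geq2$. For every $\delta>0$ there are $Y_1>4$, $c>0$ and a function $V$ that vanishes for $Y\geq Y_1$, such that:
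\begin{enumerate}
\item[$\bullet$] for $Y\leq2$, $V=U+\Phi(Y)$, where $\Phi''>0$ and $|\Phi'|\leq\delta$;
\item[$\bullet$] for $Y\geq2$, $\tr(AD^2V)\geq c[V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_0=0$ for $Y\geq Y_1$ and $\Phi_0''=e^{-1/(Y_1-Y)}$ for $Y<Y_1$, with $\Phi_0$ smooth. Let $\xi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$V=\xi(Y-Y_1+2)\,U+\sigma\Phi_0 .$$
For $Y\geq2$, the operator applied to the first term vanishes outside $[Y_1-2,Y_1-1]$. On this interval it is bounded by $Ce^{-\kappa Y_1}$ for some $\kappa>0$, while $\Phi_0''\geq e^{-1}$. So with $\sigma=C'e^{-\kappa Y_1}$ we have $\tr(AD^2V)>0$ for $2\leq Y<Y_1$. Moreover $\sigma|\Phi_0'|\leq\sigma(Y_1+1)\leq\delta$ if $Y_1$ is large.

On $[Y_1-1,Y_1]$ we have $V=\sigma\Phi_0$, and $|\Phi_0|+|\Phi_0'|\leq2\Phi_0''$ because $\Phi_0''$ is decreasing. This gives the last inequality there. On $[2,Y_1-1]$ it follows by compactness.
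\end{proof}

The next profile is a subsolution of the maximum of two operators, and its normal derivative has positive mean. No decaying periodic subsolution of a single linear operator with constant coefficients has this property.

\begin{lemma}\label{cellnonlinear}
Let $A_0,A_1$ be non-proportional positive definite $2\times2$ matrices. For $|\gamma|\leq\pi/4$, let $A_j(\gamma)$ be the matrix of $A_j$ in the frame rotated by the angle $\gamma$. There are $Y_1>4$, $c>0$ and $V(S,Y;\gamma)$, vanishing for $Y\geq Y_1$, such that
\begin{enumerate}
\item[(a)] $\tr(A_0(\gamma)D^2V)\geq c[V]$ for $Y\notin(1,2)$;
\item[(b)] $\max_j\tr(A_j(\gamma)D^2V)\geq c$ for $1\leq Y\leq2$;
\item[(c)] $\langle V_Y\rangle\geq c$ at $Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lo_j=\tr(A_j(\gamma)D^2\cdot)$. Let $\mu(\gamma)$ be given by \eqref{mu} for $A_0(\gamma)$, and let $U_0=\re e^{iS+\mu Y}$. Then $\Lo_0U_0=0$ and $\Lo_1U_0=\re\big(z(\gamma)e^{iS+\mu Y}\big)$. Here $z(\gamma)\neq0$. Otherwise the two real quadratic forms would share the null vector $(1,-i\mu)$ and its conjugate, which are independent, and so they would be proportional.

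Consequently there is a smooth $q(S,Y;\gamma)\geq0$, supported in $\{1<Y<2\}$ and not identically zero for any $\gamma$, such that $\Lo_1U_0>0$ on its support. For instance, multiply a cutoff in $Y$ by a smooth nonnegative function of $\Lo_1U_0$ that is positive exactly above a small positive level.

We solve $\Lo_0Z=-q$ by Fourier series in $S$. For the nonzero modes we convolve in $Y$ with the exponentially decaying fundamental solution. For the zero mode we integrate twice from $Y=+\infty$. The solution is smooth in all variables and decays exponentially. If $a_{22}$ is the last entry of $A_0(\gamma)$, then
$$\langle Z_Y\rangle\big|_{Y=0}=\frac1{a_{22}}\int_1^2\langle q\rangle\,dY>0 .$$
Let $U=U_0+\delta_1Z$, with $\delta_1>0$ so small that $\Lo_1U>0$ on the support of $q$. Outside this support, $\Lo_0U=0$. Thus $\max_j\Lo_jU\geq0$ everywhere, and $\langle U_Y\rangle>0$ at $Y=0$.

Now apply Lemma \ref{truncation} with $A=A_0(\gamma)$, and with $\delta$ so small that (c) holds. Since $\Phi''>0$, compactness gives (b), and also (a) for $|Y|\leq1$.
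\end{proof}

For a single operator the boundary has to be corrugated, and the gain appears at second order.

\begin{lemma}\label{celllinear}
Let $A$ be a positive definite $2\times2$ matrix with $a_{12}>0$. There are $Y_1>4$, $c_0>0$, a function $\chi(S)$ with $|\chi|<1$, and a function $V(S,Y)$ vanishing for $Y\geq Y_1$, which satisfy \eqref{cell1} and \eqref{cell2}.
\end{lemma}

\begin{proof}
With $\mu$ as in \eqref{mu}, a small $\eta>0$ and $z\in\mathbb C$, put
$$\chi=\eta\cos S,\qquad U=\eta U_1+\eta^2U_2,\qquad U_1=\re\big(i\mu^{-1}e^{iS+\mu Y}\big),\qquad U_2=\re\big(ze^{2(iS+\mu Y)}\big).$$
Then $\tr(AD^2U)=0$, and $\partial_YU_1=-\sin S$ at $Y=0$. Taylor's formula gives, on $Y=\chi(S)$,
$$U_Y-\chi'(1+U_S)=\eta^2\big(P(S)+\partial_YU_2(S,0)\big)+O(\eta^3),$$
where
$$P=\cos S\ \partial_{YY}U_1(S,0)+\sin S\ \partial_SU_1(S,0)=\cos S\,\re\big(i\mu e^{iS}\big)-\sin S\,\re\big(\mu^{-1}e^{iS}\big).$$
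The function $P$ is the sum of its mean and of a combination of $\cos2S$ and $\sin2S$. We choose $z$ so that $\partial_YU_2(S,0)$ cancels this combination. Since $\im\mu=-a_{12}/a_{22}$ and $|\mu|^2=a_{11}/a_{22}$, the mean is
$$\langle P\rangle=-\frac12\im\mu+\frac12\im\mu^{-1}=\frac{a_{12}}2\Big(\frac1{a_{11}}+\frac1{a_{22}}\Big)>0 .$$
So $U$ satisfies \eqref{cell2} for small $\eta$. We fix such an $\eta$ and apply Lemma \ref{truncation} with $\delta$ so small that \eqref{cell2} persists, with a smaller constant. For $Y\leq2$ we have $\tr(AD^2V)=a_{22}\Phi''>0$, and \eqref{cell1} follows by compactness.
\end{proof}

\end{document}
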